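# On the Berry–Esseen theorem under projective criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which projective criteria of finite order imply the Berry–Esseen theorem for bounded stationary sequences. Uniform convergence of the conditional moments of order at most three at the rate $k^{-a}$ implies the bound $O(n^{-1/2})$ if and only if $a>(1+\sqrt2)/2$. If the convergence is only in $\mathbb L^p$ with $p<\infty$, no rate of decay and no finite order suffices. For $\mathbb L^1$-criteria of order three we find the exact worst-case rate. It is $n^{-(a-1)/(2a)}$ for polynomial decay and $n^{-1/2}\log n$ for geometric decay.

*MSC:* 60F05, 60G10

*Keywords:* Berry–Esseen theorem; Projective criteria; Stationary sequences; Weak dependence; Rates of convergence; Tuplewise independence

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be a stationary sequence of centered random variables with $|X_0|\le1$, adapted to a stationary filtration $(\mathcal M_i)$. Write $E_i$ for the conditional expectation given $\mathcal M_i$, and $S_n=X_1+\dots+X_n$. When the series $\sigma^2=\sum_{k\in\mathbb Z}\mathbb E(X_0X_k)$ converges to a positive number, set

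$$\Delta_n=\sup_x|\mathbb P(S_n\le x\sigma\sqrt n)-\Phi(x)|.$$

A projective criterion of order $q$ in $\mathbb L^p$ is a condition on the decay of the nonincreasing sequence

$$\theta_{q,p}(k)=\max_{1\le l\le q}\ \sup_{k\le i_1\le\dots\le i_l}\|E_0(X_{i_1}\cdots X_{i_l})-\mathbb E(X_{i_1}\cdots X_{i_l})\|_p .$$

Such criteria involve only a few variables at a time. They can therefore be checked for dynamical systems and non-irreducible Markov chains which are not strongly mixing.

Rio [15] proved that $\Delta_n=O(n^{-1/2})$ when the uniform mixing coefficients satisfy $\sum k\varphi(k)<\infty$. Jan ([10], Theorem 9) reached the same conclusion under

$$\sum_{k>0}k\,\theta_{3,\infty}(k)<\infty ; \tag{1.1}$$

see also Le Borgne and Pène [13]. For the minimal $\mathbb L^1$ distance, Pène [14] and Dedecker and Rio [6] obtained the rate $n^{-1/2}$ under the much weaker condition

$$\sum_{k>0}k\,\theta_{3,1}(k)<\infty . \tag{1.2}$$

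This gives only $\Delta_n=O(n^{-1/4})$, and the gap between (1.1) and (1.2) is pointed out in [6]. Dedecker, Merlevède and Rio [4, 5] studied other minimal distances. Their quadratic bound gives $\Delta_n=O(n^{-1/3})$ under a condition of order four with weight $k^2$. Under other notions of dependence, we mention Tikhomirov [16] for strong mixing, Hafouta and Leppänen [9] for functional correlation bounds, and Jirak [11, 12], who found sharp coupling conditions for functions of independent innovations.

We consider two questions. How much decay is needed in (1.1)? And what is the true rate under criteria such as (1.2)?

In Section 2 we treat uniform criteria. Let

$$a_*=\frac{1+\sqrt2}{2}=1.207\ldots,\qquad b(a)=\frac{a(2a-1)}{2a+1},$$

so that $b(a_*)=1/2$. Under $\theta_{3,\infty}(k)=O(k^{-a})$ with $a>1$, the worst-case exponent is $\min(1/2,b(a))$. The Berry–Esseen theorem holds for $a>a_*$, whereas (1.1) requires $a>2$. It fails at $a=a_*$, even for criteria of arbitrarily high order.

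In Section 3 we treat criteria in $\mathbb L^p$ with $p<\infty$. None of them implies the Berry–Esseen theorem. If $\theta_{3,1}\le\theta$, with $\theta$ mildly regular, the worst-case order of $\Delta_n$ is

$$n^{-1/2}\min\{k:\theta(k)\le n^{-1/2}\}.$$

In particular, the exponent $1/4$ cannot be improved under (1.2). For geometric decay, the worst case is $n^{-1/2}\log n$ at order three and $n^{-1/2}\sqrt{\log n}$ at every order $q\ge10$.

The upper bounds of Section 3 are proved in Section 4, and all the lower bounds in Section 5. In Section 6 we weaken the regularity assumptions in two examples of [6].

The upper bounds use Bergström's recursion [1] in the form given by Bolthausen [2] and Rio [15], with blocks of varying length. The lower bounds borrow two ideas. One is to change the law of the increments when a partial sum is near the origin, as in Bolthausen's martingale examples [2]. The other is to build stationary sequences from tuplewise independent blocks, as in Bradley and Pruss [3]. Lower bounds produced by a large mixed cumulant also appear in [12], for coupling coefficients.

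## 2. Uniform projective criteria

We write $u\ll v$ for $u\le Cv$, and $u\asymp v$ when $u\ll v\ll u$. By $G_t$ we denote an $\mathcal N(0,t)$ variable.

***Definition 2.1.*** *A $q$-fair chain is a stationary sequence with values in $\{-1,1\}$, any $q$ terms of which are independent and centered, and which is a function of an irreducible, aperiodic, positive recurrent Markov chain on a countable space. It is equipped with its natural filtration.*

Such a sequence is ergodic, and $\sigma=1$ if $q\ge2$.

**Theorem 2.1.** *Let $a>1$.*

(a) *Assume that $\theta_{3,\infty}(k)=O(k^{-a})$ and $\sigma>0$. If $a>a_*$, then $\Delta_n=O(n^{-1/2})$. If $a\le a_*$, then $\Delta_n=O(n^{-\beta})$ for every $\beta<b(a)$.*

(b) *Let $a\le a_*$, $q\ge3$ and $\varepsilon_n\to0$. There is a $q$-fair chain with $\theta_{q,\infty}(k)=O(k^{-a})$ such that, for infinitely many $n$,*

$$\Delta_n\ge\varepsilon_nn^{-b(a)}\ \text{ if }a<a_*,\qquad \Delta_n\ge\varepsilon_nn^{-1/2}\log n\ \text{ if }a=a_*.$$

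Part (b) is proved in Section 5.2. In the proofs of all upper bounds we divide by $\sigma$, so that $\sigma=1$ and $X_0$ is bounded.

### 2.1. Bergström's recursion

Let $(U_k)$ be random variables with $U_0=0$. Fix $N$ and set

$$D=\max_{1\le k\le N}\sqrt k\,\sup_x|\mathbb P(U_k\le x)-\mathbb P(G_k\le x)|.$$

For fixed $x$, put $f_m(z)=\mathbb P(z+G_m\le x)$ and $w_m(z)=(1+(z-x)^2/m)^{-1}$. Then $f_{m+l}(z)=\mathbb Ef_m(z+G_l)$ and, for $s\ge1$,

$$|f_m^{(s)}|\ll m^{-s/2}w_m,\qquad w_m(z+y)\le2(1+y^2/m)\,w_m(z). \tag{2.1}$$

By the smoothing inequality ([2], Lemma 1), for $h\ge1$ and $n\ge h^2$,

$$\sup_x|\mathbb P(U_n\le x)-\mathbb P(G_n\le x)|\ll\sup_x|\mathbb Ef_{h^2}(U_n)-f_{h^2+n}(0)|+h/\sqrt n. \tag{2.2}$$

The indices $k\le h^2$ contribute at most $h$ to $D$, so we always assume $h^2\le n\le N$. The constants in the upper bounds never depend on $N,n,x$ or $h$.

**Lemma 2.1.** *If $0\le t\le n$ and $n-t\ll m$, then*

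$$\mathbb Ew_m(U_t)\ll\frac{\sqrt m+D}{\sqrt n},\qquad|\mathbb Ef_m'''(U_t)|\ll n^{-3/2}+\frac{D}{m^{3/2}\sqrt n}.$$

**Proof.** If $t\le n/2$, then $n\ll m$ and uniform bounds suffice. Otherwise replace $U_t$ by $G_t$. The error is at most $D/\sqrt t$ times the total variation of the function, which is $2$ for $w_m$ and $O(m^{-3/2})$ for $f_m'''$. Finally $\mathbb Ew_m(G_t)\ll\sqrt{m/t}$ and $|\mathbb Ef_m'''(G_t)|=|f'''_{m+t}(0)|\ll t^{-3/2}$. □

### 2.2. Conditional moments of the approximating martingale

We may assume $a<3/2$, and we write $b=b(a)<3/4$. Following Gordin [8], set

$$g_k=\sum_{r\ge1}E_k(X_{k+r}),\qquad U_n=S_n+g_n-g_0 .$$

The $g_k$ are bounded, $\|E_0g_k\|_\infty\ll k^{1-a}$, and $U$ is a martingale with bounded stationary increments. By Azuma's inequality, $E_0|U_j-U_i|^s\ll(j-i)^{s/2}$ for $0\le i<j$. The same bound holds for $S$.

Let $\beta=1/2$ if $b>1/2$, and let $\beta$ be any number in $]0,b[$ otherwise. Put $e_s(l)=\|E_0U_l^s-\mathbb EG_l^s\|_\infty$.

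**Lemma 2.2.** *Let $l$ be a power of two.*

(i) $e_2(l)\ll l^{1-b}$.

(ii) $e_s(l)\ll l^{s/2-\beta}$ *for every $s\ge2$.*

(iii) *If $b>1/2$, then $\|E_0U_l^3-\mathbb EU_l^3\|_\infty\ll l^{1-\varepsilon}$ for some $\varepsilon\in\,]0,1[$.*

**Proof.** (i) Since $g_{k-1}=E_{k-1}(X_k+g_k)$,

$$E_0U_l^2=\sum_{k=1}^l\Big(E_0X_k^2+2\sum_{r\ge1}E_0(X_kX_{k+r})\Big)+E_0g_l^2-g_0^2 .$$

Each summand in $k$ has mean $1$. By dyadic decomposition, it suffices to show that the centered summands with $k$ in an interval $I\subset[m,2m[$ add up to $O(m^{1-b})$.

Let $R=\lceil m^{2a/(2a+1)}\rceil$. The lags $0\le r<R$ contribute $O(Rm^{1-a})=O(m^{1-b})$.

Consider next the lags $r\in[\rho,2\rho[$, where $\rho=2^iR$. Cut $I$ into $O(1+m/\rho)$ intervals $I'$ of at most $\lceil\rho/2\rceil$ points. We have

$$\sum_{k\in I'}\sum_{\rho\le r<2\rho}X_kX_{k+r}=\sum_jX_j\sum_{k\in I'\cap\,]j-2\rho,j-\rho]}X_k .$$

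There are $O(\rho)$ values of $j$, all at least $\max I'+\rho/2$. Conditioning first on $\mathcal M_{\max I'}$, we see that the $E_0$-expectation of this sum is $O(\rho^{1-a}\min(m,\rho)^{1/2})$. So is its mean. Summing over $I'$ and $\rho$ gives $O(mR^{1/2-a}+m^{3/2-a})=O(m^{1-b})$.

(ii) Write $U_{2l}=U_l+(U_{2l}-U_l)$ and expand the $s$th power. Replace the conditional moments of the second half, and then those of the first half, by Gaussian moments. As $e_0=e_1=0$,

$$e_s(2l)\le2e_s(l)+C\sum_{r=2}^{s-1}e_r(l)\,l^{(s-r)/2}.$$

For $s=3$ and $b>1/2$ the last term is $O(l^{3/2-b})$ with $3/2-b<1$, whence $e_3(l)\ll l$. In every other case with $s\ge3$ we have $s/2-\beta>1$, and induction on $s$ applies.

(iii) By (i), $E_0U_{2l}^3=E_0U_l^3+E_0(U_{2l}-U_l)^3+O(l^{3/2-b})$. Let $L\ge l$ be a power of two and $Y_i=U_{(i+1)l}-U_{il}$. Iterating, we get

$$E_0U_L^3=\sum_{0\le i<L/l}E_0Y_i^3+O(Ll^{1/2-b}). \tag{2.3}$$

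Put $\rho=\lceil\sqrt l\rceil$ and $\gamma=(a-1)/2<1/4$. Then

$$|E_0(U_l^2g_l)|\ll E_0|U_l^2-U_{l-\rho}^2|+l\,\|E_{l-\rho}g_l\|_\infty\ll l^{1-\gamma}.$$

Expanding $S_l^3=(U_l+g_0-g_l)^3$ and using (i), we obtain

$$E_0U_l^3=E_0S_l^3-3lg_0+O(l^{1-\gamma}).$$

By stationarity it follows that, for $i\ge l^2$,

$$\|E_0Y_i^3-\mathbb EY_i^3\|_\infty\ll l^3(il)^{-a}+l(il)^{1-a}+l^{1-\gamma}\ll l^{1-\gamma}.$$

For $i<l^2$ this norm is $O(l)$ by (ii). Hence (2.3) yields

$$\|E_0U_L^3-\mathbb EU_L^3\|_\infty\ll l^3+Ll^{-\gamma}+Ll^{1/2-b}.$$

Take $l\asymp L^{1/4}$. □

### 2.3. Proof of Theorem 2.1(a)

Since $S_n-U_n$ is uniformly bounded, it suffices to treat $U$. Fix $\eta\in\,]0,1[$, with $\eta b>1/2$ if $b>1/2$, and an integer $P\ge5$ with $(1-\eta)(P-2)\ge2$. Let $h$ be large.

We cut $]0,n]$ into blocks, starting from the right. Set $u_0=0$, $m_j=h^2+u_j$ and $u_{j+1}=u_j+l_j$, where $l_j$ is the largest power of two not exceeding $\min(m_j^\eta,n-u_j)$. Stop when $u_j=n$. Call the step $j$ *final* if $n-u_j<m_j^\eta$. The final steps have distinct lengths and $m_j\asymp n$. The other steps have $l_j\asymp m_j^\eta$.

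The difference in (2.2) is $\sum_j\delta_j$, where, with $m=m_j$, $l=l_j$ and $t=n-u_{j+1}$,

$$\delta_j=\mathbb E\big(f_m(U_{t+l})-f_{m+l}(U_t)\big).$$

Taylor's formula and (2.1) give

$$\delta_j=\sum_{s=2}^{P-1}\frac1{s!}\mathbb E\Big(f_m^{(s)}(U_t)\big(E_t(U_{t+l}-U_t)^s-\mathbb EG_l^s\big)\Big)+O\big((l/m)^{P/2}\,\mathbb Ew_m(U_t)\big).$$

Moreover $(l/m)^{P/2}\le lm^{-2}$ by the choice of $P$.

Suppose first that $b>1/2$. By Lemma 2.2, and since $|\mathbb EU_l^3|\ll l$,

$$|\delta_j|\ll\Big(\frac{l^{1-b}}m+\frac{l^{1-\varepsilon}}{m^{3/2}}+\frac{l^{3/2}}{m^2}\Big)\mathbb Ew_m(U_t)+l\,|\mathbb Ef_m'''(U_t)| .$$

The final steps contribute $O(n^{-1/2})$ in total, because $w_m\le1$ and $|f_m'''|\ll n^{-3/2}$. For the other steps the bracket is $O(lm^{-3/2-\varepsilon'})$ for some $\varepsilon'>0$. Lemma 2.1 then gives

$$\sqrt n\sum_j|\delta_j|\ll1+\int_{h^2}^\infty\big(m^{-1-\varepsilon'}+Dm^{-3/2}\big)\,dm\ll1+D/h .$$

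By (2.2), $D\ll h+D/h$. Fixing $h$ large enough, we get a bound on $D$ independent of $N$.

Suppose now that $b\le1/2$. Lemma 2.2(ii) gives $|\delta_j|\ll l^{1-\beta}m^{-1}\mathbb Ew_m(U_t)$. The same summation yields

$$D\ll h+N^{1/2-\beta\eta}+Dh^{-2\beta\eta}.$$

Hence $\Delta_N\ll N^{-\beta\eta}$, and $\beta\eta$ can be taken arbitrarily close to $b$. □

## 3. Projective criteria in $\mathbb L^p$ for finite $p$

We begin with criteria of order three in $\mathbb L^1$.

**Theorem 3.1.** *Let $\theta$ be a positive sequence such that $k^a\theta(k)$ is nonincreasing for some $a>1$. Set $M_n=\min\{k\ge1:\theta(k)\le n^{-1/2}\}$.*

(a) *If $\theta_{3,1}\le\theta$ and $\sigma>0$, then $\Delta_n\le CM_n/\sqrt n$, where $C$ depends only on $a$, $\theta(1)$ and $\sigma$.*

(b) *There is $c>0$ such that, for every large $n$, some stationary sequence of signs with $\sigma=1$ and $\theta_{3,1}\le\theta$ satisfies $\Delta_n\ge cM_n/\sqrt n$. Moreover, if $\varepsilon_n\to0$, there is a $3$-fair chain with $\theta_{3,1}\le\theta$ and $\Delta_n\ge\varepsilon_nM_n/\sqrt n$ for infinitely many $n$.*

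For $\theta(k)=k^{-a}$ the rate is $n^{-(a-1)/(2a)}$. For $\theta(k)=k^{-2}e^{-ck}$ it is $n^{-1/2}\log n$.

**Corollary 3.1.** *Under (1.2), if $\sigma>0$, then $\Delta_n=o(n^{-1/4})$. For any $\varepsilon_n\to0$ there is a $3$-fair chain satisfying (1.2) with $\Delta_n\ge\varepsilon_nn^{-1/4}$ for infinitely many $n$.*

***Remark 3.1.*** *This chain satisfies the assumptions of Theorem 3.1 in [6]. Its minimal $\mathbb L^1$ distance to the Gaussian law is therefore $O(n^{-1/2})$. So the elementary bound of the uniform distance by the square root of that distance has the right exponent under (1.2).*

Higher orders improve the rate, but never up to $n^{-1/2}$.

**Theorem 3.2.** *Let $q\ge3$.*

(a) *For any positive sequence $\theta$, there is a $q$-fair chain such that $\theta_{q,p}(k)=O(\theta(k))$ for every $p<\infty$, and $\limsup\sqrt n\,\Delta_n=\infty$.*

(b) *If $\theta_{10,1}$ decays geometrically and $\sigma>0$, then $\Delta_n=O(\sqrt{\log n/n})$. For any $\varepsilon_n\to0$ there is a $q$-fair chain with $\theta_{q,1}(k)\le e^{-k}$ and $\Delta_n\ge\varepsilon_n\sqrt{\log n/n}$ for infinitely many $n$.*

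***Remark 3.2.*** *We do not determine the exact polynomial exponents for $1<p<\infty$, nor for $p=1$ and $q\ge4$. The upper bounds of this section apply to strongly mixing sequences. Our examples mix very slowly, so they say nothing about optimality under strong mixing rates.*

## 4. Proofs of the upper bounds of Section 3

### 4.1. A block decomposition

We use Section 2.1 with $U=S$. Let $K$ be a large constant, to be fixed last. The implied constants do not depend on $K$. In both proofs we choose lengths $l_j$, and set $u_0=0$, $u_{j+1}=u_j+l_j$ and $m_j=h^2+u_j$, in such a way that

$$l_j\le l_{j+1}\le3l_j,\qquad l_j\le m_j/K .$$

Put $Z_j=S_{n-u_j}$, $Y_j=Z_j-Z_{j+1}$ and $\mathcal F_j=\mathcal M_{n-u_j}$. Larger indices thus correspond to earlier times.

Let $J$ be the largest integer with $u_{J+5}\le n$. Then $J\ge0$, $n-u_J\ll l_J$ and $m_J\asymp n$. Since $\mathbb ES_t^2\ll t$, an expansion of order two at $0$ handles the initial segment, and

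$$\mathbb Ef_{h^2}(S_n)-f_{h^2+n}(0)=\sum_{j<J}\delta_j+O(l_J/n),\qquad\delta_j=\mathbb E\big(f_{m_j}(Z_j)-f_{m_{j+1}}(Z_{j+1})\big). \tag{4.1}$$

In both proofs $l_J/n\ll h/\sqrt n$.

**Lemma 4.1.** *Let $\theta_{3,1}(k)\ll\theta(k)$ for $k\ge1$, with $\theta$ nonincreasing on $k\geq1$, and put $\theta(0)=1$. Let $j<J$, $m=m_j$, $l=l_j$ and $\Lambda=\sqrt l+|Y_j|+\dots+|Y_{j+3}|$. Then*

$$\begin{aligned}|\delta_j|\ll{}&\theta(l)\sum_{s=1}^3\frac{l^s}{m^{s/2}}+\frac lm\sum_{k>l}\theta(k)+l\,|\mathbb Ef_m'''(Z_{j+4})|\sum_{k=0}^{13l}(k+1)\theta(k)\\&+m^{-2}\,\mathbb E\big(w_m(Z_{j+4})(1+\Lambda^2/m)\Lambda^4\big).\end{aligned}$$

**Proof.** Write $f=f_m$. We have $f_{m+l}=f+\frac l2f''+O(l^2m^{-2}w_m)$. Set

$$A=Y_j^2+2Y_jY_{j+1}-l,\qquad B=(Y_j+Y_{j+1})^3-Y_{j+1}^3-3lY_{j+1}+3Y_{j+2}A .$$

Expand first about $Z_{j+2}$. Then move the argument of $f''$ to $Z_{j+3}$, and that of $f'''$ to $Z_{j+4}$. This gives

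$$f_m(Z_j)-f_{m+l}(Z_{j+1})=f'(Z_{j+2})Y_j+\tfrac12f''(Z_{j+3})A+\tfrac16f'''(Z_{j+4})B+\mathrm{Rem}.$$

By (2.1), $\mathbb E|\mathrm{Rem}|$ is bounded by the last term of the lemma.

The variables $Y_j$, $A$ and $B$ are separated by a whole block from $\mathcal F_{j+2}$, $\mathcal F_{j+3}$ and $\mathcal F_{j+4}$ respectively. Replacing them by their means therefore costs the first term. Next $\mathbb EY_j=0$, and $\sigma=1$ gives $|\mathbb EA|\ll l\sum_{k>l}\theta(k)$. Finally $|\mathbb E(X_{i_1}X_{i_2}X_{i_3})|\ll\theta(k)$, where $k$ is the larger gap between consecutive indices. Hence $|\mathbb EB|\ll l\sum_{k\le13l}(k+1)\theta(k)$. □

### 4.2. Proof of Theorem 3.1(a)

We may assume $a\le2$. Let $M=M_N$. For $k\ge M$,

$$\theta(k)\le\bar\theta(k):=n^{-1/2}(M/k)^a .$$

Choose $\eta\in\,]1/(2a),1/2[$ and set

$$h=KM,\qquad l_j=M\lfloor(m_j/h^2)^\eta\rfloor .$$

Then $l\le\sqrt m/K$, so that $\Lambda\ll\sqrt m$.

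The first two terms of Lemma 4.1 are $O(lm^{-1/2}\bar\theta(l))$. In the third term,

$$\sum_{k\le13l}(k+1)\theta(k)\ll M\sum_k\theta(k)+lM/\sqrt n\ll M .$$

In the last term we may replace $w_m(Z_{j+4})(1+\Lambda^2/m)$ by $w=w_m(Z_{j+5})$. Put $\pi=\mathbb Ew$. We claim that, for $j\le i\le j+3$,

$$\mathbb E(wY_i^4)\ll\pi(lM^2+l^2)+l^4\bar\theta(l). \tag{4.2}$$

Write $Y_i=y_1+\dots+y_L$, where each $y_\nu$ is a sum of $M$ consecutive variables and $LM\asymp l$. The block is at distance at least $l_i$ from $\mathcal F_{j+5}$. Hence

$$|\mathbb E(wy_\nu)|\ll M\theta(l_i),\qquad|\mathbb E(wy_\nu y_{\nu'})-\pi\,\mathbb E(y_\nu y_{\nu'})|\ll M^2\theta(l_i). \tag{4.3}$$

Consider a term $\mathbb E(wy_{\nu_1}y_{\nu_2}y_{\nu_3}y_{\nu_4})$ with ordered indices, and let $r$ be the largest gap between consecutive indices. There are $O(L(r+1)^2)$ terms for each $r$.

If $r\le1$, the term is at most $CM^2\max_\nu\mathbb E(wy_\nu^2)\ll\pi M^3+M^4\theta(l)$.

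If $r\ge2$, we factor the expectation at the largest gap, with an error $O(M^4\theta((r-1)M))$. These errors add up to

$$O\Big(LM^4n^{-1/2}\sum_{r\le L}r^{2-a}\Big)=O(l^4\bar\theta(l)).$$

The factored terms vanish if the gap is the last one. If it is the first one, they add up to $O(l^4\theta(l))$ by (4.3). If it is the middle one, they add up to $O((\pi l+l^2\theta(l))\,l)$, by (4.3) and the bound $\sum_{\nu,\nu'}|\mathbb E(y_\nu y_{\nu'})|\ll l$. This proves (4.2).

With Lemma 2.1 we now obtain

$$\sqrt n\,|\delta_j|\ll l\Big(\frac{(M/l)^a}{\sqrt m}+\frac Mn+\frac{MD}{m^{3/2}}+\frac{(M^2+l)(\sqrt m+D)}{m^2}\Big).$$

We sum over $j$ by comparison with integrals over $m\ge h^2$, using $\sum l_j\le n$ for the second term. Since $a\eta>1/2$ and $\eta<1/2$, the result is $O(h+D/K)$. By (4.1) and (2.2), $D\ll KM+D/K$. For $K$ large this gives $D\ll M$, which is the claim at $n=N$. □

Under (1.2) we have $k^2\theta_{3,1}(k)\to0$. Applying the theorem with $\theta(k)=k^{-3}+k^{-2}\sup_{i\ge k}i^2\theta_{3,1}(i)$ gives the first assertion of Corollary 3.1.

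### 4.3. Proof of the upper bound in Theorem 3.2(b)

Let $\theta(k)=C_0e^{-ck}$ dominate $\theta_{10,1}$. Choose $M\asymp\log(2N)$ with $M^{10}\theta(M)\le N^{-2}$, and set $l_j=M$ and $h=K\sqrt M$. The first two terms of Lemma 4.1 are $O(N^{-2})$, and the sum in the third is $O(1)$.

Put $\xi_i=1+|Y_i|/\sqrt M$ and $\pi_j=(\sqrt{m_j}+D)/\sqrt n$. We use the moment inequality of Doukhan and Louhichi [7]: for a bounded centered sequence, if covariances between products of at most ten factors in total, separated by a gap $r$, are $O(r^{-5})$, then $\mathbb ES_M^{10}\ll M^5$. Together with Lemma 2.1 and the choice of $M$, it gives

$$\mathbb E(w_{m_j}(Z_k)\xi_i^{10})\ll\pi_j\qquad\text{for } j\le i,\quad i+2\le k\le j+4 . \tag{4.4}$$

It remains to treat adjacent blocks. Let $v_j=\mathbb E(w_{m_j}(Z_{j+1})\xi_j^6)$. By (2.1),

$$w_{m_j}(Z_{j+1})\le2(1+K^{-2}\xi_{j+1}^2)\,w_{m_j}(Z_{j+2}).$$

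Since $\xi_{j+1}^2\xi_j^6\le\xi_{j+1}^6+\xi_j^{10}$, (4.4) yields $v_j\le C\pi_j+2K^{-2}v_{j+1}$. Also $v_{J+2}\ll1\ll\pi_{J+2}$ and $\pi_{j+1}\le2\pi_j$. Downward induction gives $v_j\ll\pi_j$.

The last term of Lemma 4.1 is therefore $O(M^2m_j^{-2}\pi_j)$. Summing as before, $D\ll K\sqrt M+D/K$, whence $D\ll\sqrt M$. □

## 5. Proofs of the lower bounds

### 5.1. Fair words

A *word* is a random element $V=(V_1,\dots,V_L)$ of $\{-1,1\}^L$. Write $V_I=\prod_{i\in I}V_i$. The word is *$q$-fair* if $\mathbb EV_I=0$ whenever $1\le|I|\le q$. For such a word, let

$$\vartheta_p(V,k)=\max\big\{\|\mathbb E(V_I\mid V_1,\dots,V_s)\|_p:\ 0\le s<L,\ I\subset[s+k,L],\ 1\le|I|\le q\big\},$$

with $\max\emptyset=0$.

Suppose that we concatenate words of prescribed lengths, each of which is $q$-fair conditionally on everything before it. Then a product of between $1$ and $q$ distinct letters is centered conditionally on everything before the word containing its last letter. So only the current word contributes to the projective coefficients.

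In particular, concatenate independent copies of $V$ and choose the phase uniformly. We get a stationary sequence with $\sigma=1$ and $\theta_{q,p}(k)\le\vartheta_p(V,k)$. Denote its distance $\Delta_n$ by $\Delta_n(V)$.

**Lemma 5.1.** *Let $q\ge3$. Let $\mathcal V$ be a set of pairs $(V,n)$, with $V$ a $q$-fair word, on which $\sqrt n\,\Delta_n(V)$ is unbounded. Let $\varepsilon_n\to0$. Then there are pairs $(V^j,n_j)\in\mathcal V$ with $n_j\to\infty$, weights $p_j>0$ with $\sum_{j\ge1}p_j\le1$, and a $q$-fair chain such that*

$$\theta_{q,1}(k)\le\sum_jp_j\vartheta_1(V^j,k),\qquad\theta_{q,\infty}(k)\le\sup_j\vartheta_\infty(V^j,k),\qquad\Delta_{n_j}\ge\varepsilon_{n_j}\Delta_{n_j}(V^j).$$

**Proof.** A stretch of type $0$ is a single fair sign, and we put $p_0=L_0=1$. A stretch of type $j\ge1$ consists of independent copies of $V^j$ and has total length $L_j$. Assume $p_j\le p_{j-1}/2$.

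Concatenate independent stretches, type $j$ being drawn with probability proportional to $p_j/L_j$, and take the stationary version. A given time then lies in a stretch of type $j$ with probability $p_j/P$, where $P=\sum_{j\ge0}p_j\in[1,2]$. The type, the content of the current stretch and the position in it form a Markov chain as in Definition 2.1. Conditioning on the types and positions of all stretches gives $q$-fairness and the two bounds on the coefficients.

Let $X^{[j]}$ be the sequence built in the same way from the types less than $j$ only. Its coefficients $\theta_{3,\infty}(k)$ vanish for large $k$. By Theorem 2.1(a), its distance is at most $C_jn^{-1/2}$, where $C_j$ depends only on those types.

Consider the window $[1,n]$. If time $1$ lies in a stretch of type $j$, the window stays in that stretch except with probability $n/L_j$. If it lies in a stretch of smaller type, the window can be coupled with that of $X^{[j]}$ except with probability $n\sum_{i\ge j}p_i/L_i$. Larger types have probability at most $2p_{j+1}$. Hence

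$$\Delta_n\ge\tfrac12p_j\Delta_n(V^j)-C_jn^{-1/2}-Cn(L_j^{-1}+p_{j+1}).$$

Given $p_j$, choose $(V^j,n_j)$ with $n_j>j$, $\varepsilon_{n_j}\le p_j/8$ and $C_j\le p_j\sqrt{n_j}\,\Delta_{n_j}(V^j)/8$. Then choose $L_j$ large and $p_{j+1}$ small. □

We shall bound $\Delta_n$ from below through characteristic functions. Suppose that, for some $\ell>0$ and all $t$ in an interval $\mathcal I\subset\,]0,1]$,

$$\operatorname{Re}\mathbb Ee^{itS_n/\ell}-\mathbb Ee^{itG_n/\ell}\ge\rho .$$

Then $\Delta_n\ge c\rho$, where $c$ depends only on $\mathcal I$. Indeed, take a smooth bump $\chi\ge0$ supported in $\mathcal I$, and test against $\int\chi(t)\cos(ty/\ell)\,dt$. The total variation of this function of $y$ is finite and does not depend on $\ell$.

We also need some elementary functions on $\{-1,1\}^L$. Let $\mu$ be the uniform measure. For an interval $A$ put $\alpha=|A|^{-1/2}$ and

$$s_A(x)=\sin\Big(\alpha\sum_{i\in A}x_i\Big),\qquad c_A(x)=\cos\Big(\alpha\sum_{i\in A}x_i\Big)-\cos^{|A|}\alpha .$$

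Both are $\mu$-centered; $s_A$ is odd and $c_A$ is even. If $I\subset A$ is nonempty and lies to the right of $s$, the product form of $\exp(i\alpha\sum x_i)$ gives

$$|\mu(x_Is_A\mid x_1,\dots,x_s)|\le|A|^{-|I|/2},\qquad|\mu(x_Ic_A\mid x_1,\dots,x_s)|\le|A|^{-|I|/2}. \tag{5.1}$$

For an interval $\Omega$ and $\tau\in\,]0,1]$, set

$$\langle F\rangle_\Omega=\frac{\mu\big(F\exp(i\tau\sum_{j\in\Omega}x_j)\big)}{\cos^{|\Omega|}\tau}.$$

This functional is multiplicative on functions of disjoint sets of coordinates. With $r=|A\cap\Omega|$ and $y=\tan\alpha\tan\tau$, direct computation gives

$$\langle s_A\rangle_\Omega=i\cos^{|A|}\alpha\sum_{k\text{ odd}}\binom rky^k,\qquad\langle c_A\rangle_\Omega=\cos^{|A|}\alpha\sum_{k\ge2\text{ even}}\binom rky^k . \tag{5.2}$$

Thus $-i\langle s_A\rangle_\Omega$ and $\langle c_A\rangle_\Omega$ are nonnegative. If $A\subset\Omega$ and $|A|\ge2$, they are at least $\tau\sqrt{|A|}/2$ and $\tau^2|A|/8$ respectively.

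From now on, $Q\ge q$ is an integer such that $4$ divides $Q+1$.

### 5.2. Proof of Theorem 2.1(b)

Let $N$ be a large power of two. Cut $[1,(Q+1)N]$ into consecutive intervals $F_1,\dots,F_{Q+1}$ of length $N$. Let $T$ run over the powers of two in $[N^{1/a},N/2]$, and let $R=R(T)$ be the largest power of two not exceeding $T^{2a/(2a+1)}$.

For each $T$, cut $F_{Q+1}$ into intervals of length $2T$. In each of them, let $A$ be the left half, and cut the right half into intervals $B$ of length $R$. Let $\mathcal P_T$ be the set of the $N/(2R)$ pairs $(A,B)$ so obtained. Define

$$H=s_{F_1}\cdots s_{F_Q}\sum_TRT^{-a}\sum_{(A,B)\in\mathcal P_T}s_Ac_B .$$

Then $|H|\le\sum_TNT^{-a}\le2$ and $\mu(H)=0$. Let $V$ have density $1+H/4$ with respect to $\mu$. It is $q$-fair, because $\mu(x_IH)=0$ unless $I$ meets all the $Q+1$ intervals $F_i$.

*The coefficients.* Let $I\subset[s+k,(Q+1)N]$ be nonempty. Since the density is at least $1/2$, it suffices to bound $\mu(x_IH\mid x_1,\dots,x_s)$.

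The term of a pair $(A,B)$ vanishes unless $\max I\in B$. Indeed, if $\max I$ lies to the right of $B$, that coordinate integrates to zero. If it lies to the left of $B$, then $c_B$ integrates to zero. So at most one pair contributes for each $T$. We bound it by (5.1), in three cases.

* If $\min B\le s$, then $R>k$, and the term is at most $R^{1/2}T^{-a}\le R^{-a}$.
* If $\min A\le s<\min B$, then $2T>k$. The term vanishes unless $|I\cap B|\ge2$, so it is at most $T^{-a}$.
* If $s<\min A$, then $I$ must also meet $A$, and the term is at most $T^{-a-1/2}$.

The sums over $T$ are dominated by geometric series. The first two cases give $O(k^{-a})$. The third gives $O(N^{-(a+1/2)/a})=O(k^{-a})$, because $a^2\le a+1/2$ and $k\le(Q+1)N$. Hence $\vartheta_\infty(V,k)\ll k^{-a}$, uniformly in $N$.

*The distance.* Let $\tau=t/\sqrt N$ with $t\in[1/2,1]$. Each term of $H$ has $Q+1$ sine factors, and $i^{Q+1}=1$. By (5.2), $\langle H\rangle_\Omega\ge0$ for every $\Omega$. When $\Omega$ is the whole word,

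$$\langle H\rangle_\Omega\gg\sum_T\frac NR\,RT^{-a}\sqrt{\frac TN}\,\frac RN\asymp N^{-1/2}\sum_TT^{1/2-b(a)}=:\rho_N .$$

Take $n=2(Q+1)N$. Whatever the phase, the window $[1,n]$ contains a whole copy of $V$. Given the phase, $\mathbb Ee^{i\tau S_n}$ is $\cos^n\tau$ times a product of factors $1+\langle H\rangle_\Omega/4$. Moreover $\cos^n\tau=e^{-(Q+1)t^2}+O(1/N)$. It follows that $\Delta_n(V)\gg\rho_N$.

Now $\rho_N\asymp N^{-b(a)}$ if $a<a_*$, and $\rho_N\asymp N^{-1/2}\log N$ if $a=a_*$. Lemma 5.1, applied with a suitable multiple of $\varepsilon_n$, concludes the proof. □

### 5.3. Steering a moving sum

For the $\mathbb L^1$-criteria, we insert a non-Gaussian word mainly when the sum of the last $n$ letters is close to zero. This happens rarely, so the coefficients stay small. It nevertheless affects almost every window of length $n$.

**Proposition 5.1.** *Let $W$ be a $q$-fair word of length $T\ge4$ with the same law as $-W$. Put $\lambda(t)=\cos(t/\sqrt T)$ and*

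$$\psi_m(t)=\mathbb E\exp\big(it(W_1+\dots+W_m)/\sqrt T\big)-\lambda(t)^m\qquad(1\le m\le T).$$

*Assume that, for some positive $A_0$ and $r$, and all $t\in[0,1]$,*

$$\max_{m\le T}|\psi_m(t)|\le A_0t^r,\qquad\psi_T(t)\ge t^r/A_0 . \tag{5.3}$$

*Then there are $c,\nu_0>0$, depending only on $A_0$ and $r$, with the following property. For every $n\ge\nu_0T$ there is a $q$-fair word $V$ such that*

$$\vartheta_1(V,k)\le\tfrac19\sqrt{T/n}\;\vartheta_1(W,k),\qquad\Delta_n(V)\ge c\sqrt{T/n}.$$

**Proof.** Let $\hat\kappa(u)=(1-|u|)_+$ and $\kappa(y)=\int\hat\kappa(u)e^{iuy}du$, so that $0\le\kappa\le1$. Let $\delta>0$ be small and put $\nu=n/T$.

We build a sequence $(X_k)_{k\ge1}$ block by block, and write $\Sigma(s,s')=(X_{s+1}+\dots+X_{s'})/\sqrt T$. Block $i$ is $]iT,(i+1)T]$. If $iT\ge n$, this block is *special* with conditional probability $\delta\kappa(\Sigma(iT-n,iT))$, and it is then a fresh copy of $W$. Every other block consists of fresh independent fair signs. The sequence is $q$-fair. The word $V$ will be an initial segment made of whole blocks.

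*Step 1: the sums are spread out.* Fix $i_0$, and let $\mathcal G$ be the $\sigma$-algebra of everything up to time $i_0T$. For $0\le k\le\nu$, set

$$\phi_k(t)=\mathbb E\big(e^{it\Sigma(i_0T,(i_0+k)T)}\mid\mathcal G\big),\qquad I_k=\int_{-2}^2|\phi_k|,\qquad\gamma=\lambda^T,\qquad J_k=\int_{-2}^2\gamma^k .$$

On $[-2,2]$ we have $e^{-t^2}\le\gamma\le e^{-t^2/2}$. Hence $J_k\asymp(k+1)^{-1/2}$.

The moving sum attached to block $i_0+k$ is $\Sigma(i_0T,(i_0+k)T)$ plus a $\mathcal G$-measurable variable. So, given $\mathcal G$, that block is special with probability at most $\delta I_k$. Also $|\psi_T(t)|\le t^2$, because $W$ is $2$-fair. Therefore $|\phi_{k+1}-\gamma\phi_k|\le\delta t^2I_k$, and

$$\int_{-2}^2|\phi_k-\gamma^k|\ll\delta\sum_{i<k}(k-i)^{-3/2}I_i .$$

For $\delta$ below an absolute constant, induction on $k$ gives

$$I_k\ll(k+1)^{-1/2},\qquad\int_{-2}^2|\phi_k-\gamma^k|\ll\delta(k+1)^{-1/2}. \tag{5.4}$$

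Taking $k=\lfloor\nu\rfloor$, we see that each block is special with probability $O(\delta\nu^{-1/2})$. Only a special current block contributes to $\vartheta_1(V,k)$. This proves the bound on $\vartheta_1(V,k)$ for small $\delta$.

*Step 2: the characteristic function of a window.* Let $s\ge n$, $t\in\,]0,1/2]$ and $i_0=\lceil s/T\rceil$. For $m>T$ put $\psi_m=\psi_T\lambda^{m-T}$. Replacing the blocks one at a time by independent signs, we get

$$\mathbb Ee^{it\Sigma(s,s+n)}=O(\lambda(t)^{n-T})+\delta\sum_m\psi_m(t)\,\Gamma_m . \tag{5.5}$$

Here $m=s+n-(i_0+k)T$ runs over the positive values with $k\ge0$, and

$$\Gamma_m=\mathbb E\big(\kappa(\Sigma(s-m,s+n-m))\,e^{it\Sigma(s,s+n-m)}\big).$$

Put $Y=\Sigma(s-m,s)$ and $Y'=\Sigma(s-m,i_0T)$. Both are $\mathcal G$-measurable, and

$$\Gamma_m=\int_{-2}^2\hat\kappa(v-t)\,\mathbb E\big(e^{-itY}e^{ivY'}\phi_k(v)\big)\,dv .$$

We make three replacements in this integral.

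* Replacing $\phi_k$ by $\gamma^k$ costs $O(\delta(k+1)^{-1/2})$, by (5.4).
* Replacing $\hat\kappa(v-t)e^{ivY'}$ by $1-t$ costs $O((1+m/T)^{1/2}(k+1)^{-1})$, since $\mathbb EY'^2\le1+m/T$.
* Replacing $\mathbb Ee^{-itY}$ by $\lambda(t)^m$ costs $O(\delta(1+m/T)(k+1)^{-1/2})$, since $Y$ involves at most $m/T+2$ blocks, each special with probability at most $\delta$.

As $(k+1)(1+m/T)\ge\nu$, we obtain

$$\Gamma_m=(1-t)\lambda(t)^mJ_k+O\big((1+m/T)^2(\delta+\nu^{-1/2})\,\nu^{-1/2}\big). \tag{5.6}$$

Assume $\nu\ge t^{-2}+4$, and consider $\sum_m\psi_m\lambda^mJ_k$. Exactly one index $m$ is at most $T$, and its term is at least $-CA_0t^r\nu^{-1/2}$. All the other terms are nonnegative. At least $t^{-2}-2$ of them have $m\le T/t^2$, and each of these is at least $c't^r\nu^{-1/2}/A_0$. Hence there are $t_0$ and $c_1>0$, depending only on $A_0$ and $r$, such that the sum is at least $c_1\nu^{-1/2}$ on $[t_0,2t_0]$.

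On this interval $\sum_m|\psi_m|(1+m/T)^2$ is bounded in terms of $A_0$ and $r$. Fix $\delta$ small and then $\nu_0$ large. By (5.5) and (5.6), for all $s\ge n$ and $t\in[t_0,2t_0]$,

$$\operatorname{Re}\mathbb Ee^{it\Sigma(s,s+n)}\ge c_2\nu^{-1/2}.$$

Let $V$ consist of the first $L$ letters. In the associated stationary sequence, the window $[1,n]$ is one of the above windows except with probability $2n/L$. We make this negligible by taking $L$ large. The Gaussian characteristic function $e^{-\nu t^2/2}$ is negligible too. Hence $\Delta_n(V)\ge c\nu^{-1/2}$. □

### 5.4. Proofs of Theorem 3.1(b) and Corollary 3.1

We need a $3$-fair word which sometimes makes a long flight, and whose coefficients decay like $1/k$.

For $r$ a power of two, $r\ge2$, define a word $z_r$ recursively. With probability $1/(r-1)$ it is a single *piece* $\pm(1,\dots,1,-1,\dots,-1)$, with halves of equal length and a fair sign. Otherwise it is the concatenation of two independent copies of $z_{r/2}$.

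The word $z_r$ is symmetric and has sum zero. Any two of its letters have covariance $-1/(r-1)$. This is clear for letters in different halves. For letters in the same half it follows by induction from

$$\frac1{r-1}-\frac{r-2}{r-1}\cdot\frac1{r/2-1}=-\frac1{r-1}.$$

Let $M\ge16$ be a power of two. Let $Z$ be the single piece $\pm(1,\dots,1)$ of length $M$ with probability $1/M$, and $z_M$ otherwise. Then $Z$ is symmetric with uncorrelated letters, so it is $3$-fair. We claim that

$$\vartheta_1(Z,k)\le(9/k)\,\mathbb 1_{k<M}. \tag{5.7}$$

We may assume $s\ge1$ and $k<M$. Condition on all the pieces which meet $[1,s]$. The piece containing $s$ has length greater than $k$ with probability at most $1/M+\sum_{r>k}2/r\le5/k$, the sum being over powers of two.

Otherwise $I$ lies to the right of this piece. That part of the word consists of independent copies of words $z_r$, each occupying the right half of a dyadic interval of length $2r$ which contains $s$. Those which meet $I$ have $2r>k$. So the conditional expectation of $Z_I$ is zero if $|I|$ is odd, and at most $1/(r-1)\le4/k$ in modulus if $|I|=2$. This proves (5.7).

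Let $W$ be the concatenation of $M$ independent copies of $Z$, so that $T=M^2$. It also satisfies (5.7). We check (5.3) with $r=4$.

An initial sum of $W$ is a sum of independent centered variables bounded by $M$, with total variance at most $T$. Its fourth moment is thus at most $4T^2$. Together with $3$-fairness this gives $|\psi_m(t)|\le t^4$. Next, for $t\in[0,1]$ put $x=1-\cos t\le t^2/2-t^4/25$. Then

$$\psi_T(t)=(1-x/M)^M-\lambda(t)^T\ge e^{-x}(1-x^2/M)-e^{-t^2/2}\ge t^4/100 .$$

By Proposition 5.1, for every $n\ge\nu_0M^2$ there is a $3$-fair word $V$ with

$$\vartheta_1(V,k)\le\frac M{k\sqrt n}\,\mathbb 1_{k<M},\qquad\Delta_n(V)\ge\frac{cM}{\sqrt n}, \tag{5.8}$$

where $c$ and $\nu_0$ are absolute constants.

For Theorem 3.1(b), take $M\in[M_n/2,M_n[$. This is possible for large $n$, since $M_n\to\infty$ and $M_n=O(n^{1/(2a)})$. For $k<M$ we have $k\theta(k)\ge M\theta(M)>M/\sqrt n$, so that $\vartheta_1(V,k)\le\theta(k)$. This gives the first assertion, and Lemma 5.1 gives the second.

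For Corollary 3.1, take $M\in\,]n^{1/4}/2,n^{1/4}]$. Then $\sum_kk\,\vartheta_1(V,k)\le1$ and $\Delta_n(V)\gg n^{-1/4}$. Apply Lemma 5.1. □

### 5.5. Proofs of the lower bounds in Theorem 3.2

Let $T$ be a multiple of $Q+1$, and cut $[1,T]$ into equal intervals $F_1,\dots,F_{Q+1}$. Let $W$ have density $1+s_{F_1}\cdots s_{F_{Q+1}}$. It is symmetric and $q$-fair. By (5.2) with $\tau=t/\sqrt T$, it satisfies (5.3) with $r=Q+1$ and $A_0$ depending only on $Q$. So, for $n\ge\nu_0T$, there is a $q$-fair word $V$ with

$$\vartheta_1(V,k)\le\sqrt{T/n}\;\mathbb 1_{k<T},\qquad\Delta_n(V)\ge c\sqrt{T/n}.$$

For (b), take $n=\lceil e^{3T}\rceil$ and apply Lemma 5.1.

For (a), we may assume that $\theta$ is nonincreasing and at most $1$. Choose $n=n(T)\ge\nu_0T$ strictly increasing, with $\sqrt{T/n}\le\theta(T)^T$. Apply Lemma 5.1 with $\varepsilon_{n(T)}=T^{-1/4}$. The resulting chain has $\limsup\sqrt n\,\Delta_n=\infty$ and $\theta_{q,1}(k)\le\theta(k)^k$. Finally $\theta_{q,p}(k)\le\theta_{q,1}(k)^{1/p}\le\theta(k)$ for $k\ge p$. □

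## 6. Examples

Let $(\xi_i)$ be a stationary Markov chain with kernel $K$ and invariant law $\pi$. Let $X_i=f(\xi_i)$, with $f$ bounded and centered. Then $\theta_{3,\infty}(n)\le\sup_g\|K^ng-\pi(g)\|_\infty$, where $g$ ranges over the functions $f$, $fK^if$ and $fK^i(fK^jf)$ with $i,j\ge0$.

### 6.1. The symmetric random walk on the circle

Let $Kf(x)=(f(x+\omega)+f(x-\omega))/2$ on $\mathbb R/\mathbb Z$, and write $\|\cdot\|$ for the distance to $\mathbb Z$. Assume that, for every $\eta>0$, $\inf_{k\ge1}k^{1+\eta}\|k\omega\|>0$. Theorem 5.2 of [6] gives the Berry–Esseen theorem when $\hat f(k)=O(|k|^{-s})$ with $s>4$.

**Corollary 6.1.** *Let $f$ be centered and nonzero. If $\hat f(k)=O(|k|^{-s})$ for some $s>1+\sqrt2$, then $\Delta_n=O(n^{-1/2})$.*

**Proof.** We have $\sigma^2=\sum_{k\ne0}\cot^2(\pi k\omega)|\hat f(k)|^2>0$. The norm $\sup_k(1+|k|)^s|\hat g(k)|$ is submultiplicative up to a constant, and $K$ does not increase it. Hence, for $a\in\,]a_*,s/2[$,

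$$\theta_{3,\infty}(n)\ll\sum_{k\ge1}k^{-s}|\cos(2\pi k\omega)|^n\ll n^{-a}\sum_{k\ge1}k^{-s}\|2k\omega\|^{-2a}.$$

The points $2k\omega$ with $0\le k<2^{j+1}$ are $c\,2^{-j(1+\eta)}$-separated modulo one. So the terms with $2^j\le k<2^{j+1}$ add up to $O(2^{j(2a(1+\eta)-s)})$. The series converges for small $\eta$, and Theorem 2.1(a) applies. □

### 6.2. The doubling map

Let $f$ be continuous and centered on $[0,1]$, with modulus of continuity $w(f,\cdot)$. Under Lebesgue measure, the sums $\sum_{k\le n}f(2^kx\bmod1)$ are distributed as the partial sums of the chain with kernel $Kf(x)=(f(x/2)+f((x+1)/2))/2$.

**Corollary 6.2.** *If $w(f,t)=O(|\log t|^{-a})$ as $t\to0$, for some $a>a_*$, and if $\sigma>0$, then $\Delta_n=O(n^{-1/2})$.*

**Proof.** We have $w(Kg,\cdot)\le w(g,\cdot)$ and $\|K^ng-\pi(g)\|_\infty\le w(g,2^{-n})$. Hence $\theta_{3,\infty}(n)\ll w(f,2^{-n})\ll n^{-a}$. □

The condition in Remark 5.1 of [6] requires $a>2$. Bounding the coupling coefficients of [12] by $w(f,2^{-n})$ requires $a>3/2$.
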